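# The exterior and the endpoint of uniform dust collapse in Quadratic Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buoninfante, Di Filippo, Kolář and Saueressig found numerically that a homogeneous dust ball in Quadratic Gravity develops trapped surfaces. They inferred that its endpoint cannot be horizonless, and left open whether the ball has a vacuum exterior. We treat these questions analytically, keeping both the $R^2$ and the Weyl-squared term. We prove that trapped surfaces and a singularity form at every density. Our main result is that this does not determine the endpoint. Given any static black hole, or any horizonless solution of the $(2,2)$ family, every sufficiently dense ball has an exterior that becomes exactly this solution after a finite advanced time. The exterior satisfies all junction conditions and starts from asymptotically flat data without trapped spheres. In particular, 2-2 holes are not excluded. For large dilute stars we prove instead that no globally hyperbolic exterior exists.

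## 1 Introduction

Quadratic Gravity [2] is defined by

$$S=\frac12\int d^4x\sqrt{-g}\Big[R+\frac{\alpha}{6}R^2-\frac{\beta}{2}C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}\Big],\qquad \alpha,\beta>0. \tag{1}$$

Besides the graviton it propagates a scalar of mass $m_0=\alpha^{-1/2}$ and a spin-2 ghost of mass $m_2=\beta^{-1/2}$. Its static solutions include Schwarzschild and Schwarzschild–Bach black holes [3] and the horizonless $(2,2)$ family [2–4]. Members of the latter, called 2-2 holes, have been proposed as the endpoint of collapse [5].

Ref. [1] tested this proposal in the Oppenheimer–Snyder model [6]. Numerical integration of the interior showed an apparent horizon, and horizonless endpoints were excluded on this basis. The exterior was shown not to be static at the surface, but its existence was assumed. Related obstructions for special classes of exteriors are known in $f(R)$ gravity [7–9], and spherical evolutions of (1) have been studied numerically [10]. We know of no construction of an exterior for this star in the theory (1).

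### Aim of this work

We ask whether the exterior exists and what it can settle down to.

- **Sec. 2:** We write the spherically symmetric equations as a wave system that stays regular at $r=0$.
- **Secs. 3 and 4:** We prove collapse and trapped-surface formation for all densities (Theorem 1).
- **Sec. 5:** We solve the junction conditions, prescribe the endpoint for dense stars (Theorem 2), and prove a no-go theorem for large dilute stars (Theorem 3).
- **Sec. 6:** We summarize.

Several ideas are borrowed. The conformal splitting of the metric was used for static solutions in [11] and for shells in [12]. Conformally regular singularities go back to [13]. Gluing a collapse to an exact final state follows Kehle and Unger [14], and the use of short pulses is inspired by Christodoulou [15].

**Conventions and notations.** The signature is $(-+++)$ and $8\pi G_{\rm N}=1$. We use $u=t-x$, $v=t+x$ and $D=\partial_x^2-\partial_t^2=-4\partial_u\partial_v$, with $x$ increasing outwards. A sphere of area radius $r>0$ is *untrapped* if $r_u<0<r_v$.

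## 2 Quadratic Gravity

### 2.1 Field equations

Write $g=r^2(\gamma+d\Omega^2)$, where $\gamma$ is a two-dimensional Lorentzian metric with scalar curvature $R_\gamma$. Then

$$r^2R=R_\gamma+2-6\,\Box_\gamma r/r,\qquad r^4C^2=\tfrac13(R_\gamma+2)^2 .$$

Define

$$F=1+\tfrac{\alpha}{3}R,\quad s=Fr,\quad q=s-r,\quad w=-\tfrac{\beta}{3}(R_\gamma+2),\quad \Phi=rs+w. \tag{2}$$

Up to a constant factor and boundary terms, (1) is equivalent to

$$\int\!\sqrt{-\gamma}\,\big[\Phi R_\gamma+6\nabla r\!\cdot\!\nabla s+\mathcal U\big],\qquad \mathcal U=2\Phi+\tfrac32m_2^2(\Phi-rs)^2-\tfrac32m_0^2r^2(s-r)^2 .$$

Indeed, varying $\Phi$ and $s$ gives back (2), and eliminating them gives back (1). Since the rotation group is compact, the reduced action yields the full field equations [16]. Varying $\gamma$ gives

$$\nabla_a\nabla_b\Phi-\gamma_{ab}\Box\Phi-6\nabla_{(a}r\nabla_{b)}s+\gamma_{ab}\big(3\nabla r\!\cdot\!\nabla s+\tfrac12\mathcal U\big)=0. \tag{3}$$

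In the gauge $\gamma=e^{2\sigma}(-dt^2+dx^2)$, the vacuum equations for $\Psi=(\sigma,\Phi,r,s)$ are therefore

$$D\sigma=\tfrac12e^{2\sigma}\mathcal U_\Phi,\quad D\Phi=e^{2\sigma}\mathcal U,\quad Dr=\tfrac16e^{2\sigma}\mathcal U_s,\quad Ds=\tfrac16e^{2\sigma}\mathcal U_r, \tag{4}$$

together with the constraints

$$\Phi_{uu}-2\sigma_u\Phi_u-6r_us_u=0,\qquad \Phi_{vv}-2\sigma_v\Phi_v-6r_vs_v=0. \tag{5}$$

By (4), the first expression in (5) is independent of $v$ and the second is independent of $u$. The constraints thus propagate. With $Y=m_2^2w+m_0^2rq$, the last two equations in (4) read

$$r_{uv}=\tfrac18e^{2\sigma}Yr,\qquad Dq=e^{2\sigma}\big(m_0^2r^2-\tfrac12Y\big)q. \tag{6}$$

The right-hand sides of (4) contain no derivatives and are smooth at $r=0$. Picard iteration gives two standard facts.

**(A)** Smooth data on a spacelike curve, on a *timelike* curve, or on two intersecting null segments determine a unique local solution. On compact domains of dependence, it persists and varies smoothly under small changes of data and parameters.

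**(B)** Let data on the sides $u=0$ and $v=0$ of a null rectangle be bounded by $K$. If the coordinate area is small enough in terms of $K$ alone, the solution exists on the whole rectangle, and
$$\Psi(u,v)=\Psi(u,0)+\Psi(0,v)-\Psi(0,0)+O(\text{area}).$$

The physical spacetime is the region $r>0$. A zero of $r$ with $r_ur_v\ne0$ is a curvature singularity, since the sectional curvature $[1-g(\nabla r,\nabla r)]/r^2$ diverges like $r^{-4}$. So is a zero with $w\neq0$, since $C^2=3m_2^4w^2/r^4$.

### 2.2 Static solutions

A *target* is an asymptotically flat vacuum solution $-A\,dt^2+B\,dr^2+r^2d\Omega^2$, with $A,B$ smooth and positive for $r>r_0$, of one of two types.

- **(a) Black hole:** $r_0>0$, and $A$ and $1/B$ are analytic at $r_0$ with simple zeros. This covers Schwarzschild of any positive mass, and Schwarzschild–Bach.
- **(b) $(2,2)$ solution:** $r_0=0$, and $A/r^2$ and $B/r^2$ are analytic and positive at $r=0$.

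In case (b), $\gamma$ is analytic at $r=0$. The trace equation $\alpha\Box_gR=R$ has indicial exponents $0$ and $-1$ there, so $s$ is analytic too. Hence $\Psi$ continues through the singularity as a solution of (4) and (5), and $r$ has a simple zero in the tortoise coordinate $x$.

## 3 Uniform dust collapse

### 3.1 Interior field equations

Let $k>0$ be the spatial curvature and $\delta=k^{-1/2}$. The star is the region $\psi\le\psi_*<\pi/2$ of

$$ds^2=\delta^2a^2(\eta)\big(-d\eta^2+d\psi^2+\sin^2\!\psi\,d\Omega^2\big),\qquad\rho=\rho_0/a^3,$$

and its proper time obeys $d\tau=\delta a\,d\eta$. With $b=Fa$, $t=\eta$ and $x=\psi-\psi_*$, we have

$$e^{-\sigma}=\sin\psi,\qquad r=\delta a\sin\psi,\qquad s=\delta b\sin\psi,\qquad w=0 .$$

Put
$$\mu=m_0^2/k,\qquad b_c=\rho_0/3k,\qquad z=b-b_c,\qquad \Gamma=\tfrac\mu4a(b-a)^2 .$$
The definition of $R$, the trace equation and the $\tau\tau$ equation become

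$$a''=-a+\tfrac\mu2a^2(b-a),\qquad z''=-z+\tfrac\mu2a(b-a)(b-2a),\qquad a'z'=a(\Gamma-z). \tag{7}$$

### 3.2 Initial conditions

We release the star from rest, so $a(0)=1$ and $a'(0)=0$. The last equation in (7) then leaves $b'(0)$ free, and we set it to zero, its value in General Relativity. On the initial Ricci scalar $R_0$ we assume

$$0\le R_0<6k,\qquad \alpha R_0\le3,\qquad \alpha R_0^2\le\tfrac23\rho_0. \tag{H}$$

Both prescriptions singled out in [1] satisfy (H) for every $\rho_0>0$. One has $R_0=0$. The other has $d^2a/d\tau^2=-\rho_0/6$ initially, so that $R_0=6k-\rho_0$. For it, with $X=\alpha R_0$, the constraint gives $\alpha\rho_0=X(6+X)/(6-2X)$ with $0<X<3$. The last condition in (H) reduces to $3X^2-8X+6\ge0$, which always holds.

In the variables of (7), (H) implies

$$1\le b_0\le2,\qquad a''(0)<0,\qquad z_0=\tfrac\mu4(b_0-1)^2\le b_c/18,\qquad z_0+1\le b_c. \tag{8}$$

The last inequality follows from $z_0\le(b_0-1)/2$.

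### 3.3 Interior solution

**Theorem 1.** *Under (H), $a$ decreases strictly and vanishes at a finite $\eta_0$. The functions $a,b$ are analytic through $\eta_0$, and $a'(\eta_0)<0$. Hence $a\sim{\rm const}\,(\tau_0-\tau)^{1/2}$ at a finite proper time $\tau_0$.*

*Proof.* Let $I=(0,\eta_0)$ be the maximal interval on which $a>0$ and $a'<0$. At a point with $a>0$, $a'=0$ and $a''\ge0$, (7) gives $z=\Gamma\ge(b-a)/2$, that is,

$$z+a\ge b_c. \tag{9}$$

*Case 1: $z'\le0$ on $I$.* Then $z+a<z_0+1\le b_c$, so (9) forbids a bounce. Also $b$ is bounded above, and it is convex where negative. The solution therefore cannot blow up in finite time.

Suppose $I$ is unbounded. If $b\to-\infty$, or if $a\to0$ with $b$ bounded, then eventually $a''<0$. This is impossible for a positive decreasing function on a half-line. Otherwise $(a,b)$ converges with $a_\infty>0$. Then $a',z',a''\to0$ and the limit satisfies (9), a contradiction. So $\eta_0<\infty$ and $a(\eta_0)=0$.

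*Case 2: $z'>0$ somewhere in $I$.* Let $\eta_1$ be the infimum of such times. It is positive, because $z''(0)=\frac\mu4(b_0-1)(b_0-3)<0$ if $b_0>1$, and $z\simeq-\mu\eta^4/48$ if $b_0=1$. At $\eta_1$ we have $z=\Gamma\ge0$, so $b\ge b_c>a$ and $z>0$. Moreover $0\le z''=\frac\mu4a(b-a)(b-3a)$, so $b\ge3a$.

Set $h=-a'/a$ and $\theta=(b-2a)/(b-a)$. Then (7) gives

$$z''=-z+2\theta\Gamma=(2\theta-1)z-2\theta hz'.$$

While $b\ge3a$ we have $\frac12\le\theta<1$, which keeps $z'\ge0$. This in turn keeps $b-3a$ increasing. Thus on $[\eta_1,\eta_0)$,

$$z'\ge0,\qquad \Gamma\le z,\qquad b-a\ge\tfrac23b_c,\qquad z''\le z-2hz'.$$

As long as $4z\le b-a$, we have $a''=-a+2a\Gamma/(b-a)\le-a/2$, and so $h'\ge h^2+\frac12$. With $\xi=(\eta-\eta_1)/\sqrt2$, this gives $h\ge\tan\xi/\sqrt2$ and $\xi<\pi/2$. The ratio $y=z'/z$ obeys $y'\le1-2hy$ and starts at zero, so $y\le\sqrt2\sin\xi\cos\xi$. Integrating,

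$$z\le e\,z_0\le e\,b_c/18<b_c/6 .$$

The inequality $4z\le b-a$ is therefore never saturated. Hence $\eta_0$ is finite, $b$ is bounded and $a''<0$, so again $a(\eta_0)=0$.

In both cases the solution of the polynomial system (7) continues through $\eta_0$. Since $a$ solves a linear homogeneous equation, $a'(\eta_0)\ne0$. Finally, $\tau_0-\tau\sim{\rm const}\,(\eta_0-\eta)^2$. ∎

The exponent $1/2$ was obtained from a leading-order ansatz in [1] and is familiar from quadratic cosmology [17].

## 4 Horizon formation

Inside the star,

$$2r_v=\delta(a'\sin\psi+a\cos\psi),\qquad 2r_u=\delta(a'\sin\psi-a\cos\psi)<0 .$$

By Theorem 1, $r_v$ is positive at $\eta=0$ and negative near $\eta_0$ for each $0<\psi\le\psi_*$. Every shell thus becomes trapped before the singularity, whatever the density and radius. This proves the numerical finding of [1].

An outer apparent horizon must then lie on any asymptotically flat slice through the trapped region. Later slices, however, need not meet that region. The theory (1) does not enforce the null convergence condition, so the area theorem does not make the horizon persist. The endpoint has to be read off from the exterior.

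## 5 The exterior metric

### 5.1 Junction conditions

Proper matching across the stellar surface $\Sigma=\{x=0\}$ requires [18]

$$[h_{ab}]=[K_{ab}]=[R_{\mu\nu}]=[\nabla_\rho R_{\mu\nu}]=0. \tag{10}$$

We label exterior null rays by the value of $\eta$ at which they meet $\Sigma$.

**Proposition 1.** *A smooth spherically symmetric vacuum exterior satisfies (10) if and only if $\Psi$ is $C^1$ across $\Sigma$. Such an exterior exists near $\Sigma$. It is unique in the null triangle based on any segment of $\Sigma$.*

*Proof.* In Gaussian coordinates with normal distance $n$, the first two conditions make the metric $C^1$. The tangential parts of the last two then say that $[\partial_n^2h_{ab}]=0$ and $[\partial_n^3h_{ab}]=0$. So (10) means that the metric is $C^3$, and then $\Psi$ is $C^1$ by (2).

Conversely, the equations for $\sigma$ and $r$ in (4) restate (2) and hold on both sides. If $\Psi$ is $C^1$, they make $\sigma$ and $r$ of class $C^3$.

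Now solve (4) outwards from the interior data on $\Sigma$, using (A). The $xx$ and $tx$ components of (3) involve only these data and receive no contribution from comoving dust. They therefore hold on $\Sigma$. Together with the equation for $\Phi$ they imply (5) on $\Sigma$, and hence everywhere. ∎

Let $P=(\eta_0,\psi_*)$ be the edge of the stellar singularity.

**Corollary 1.** *Suppose an exterior is smooth across the ingoing ray that ends at $P$. In its maximal development the singularity continues from $P$ as a spacelike curve, and no signal leaving the surface during a final interval of the collapse escapes.*

*Proof.* The data on $\Sigma$ are analytic through $\eta_0$. So $\Psi$ is smooth up to $P$ on the side $v\le\eta_0$, with $r=0$ and $r_u=r_v<0$ at $P$. Take data on the last segment of that ingoing ray and on a short outgoing segment from its starting point. By (B), $\Psi$ continues to a thin rectangle in which $r_u,r_v<0$. The zero set of $r$ is spacelike there and intercepts all sufficiently late outgoing rays. ∎

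### 5.2 Prescribing the endpoint

**Theorem 2.** *Fix $\alpha,\beta>0$, $\psi_*\in(0,\pi/2)$ and a target of type (a) or (b). For every star obeying (H) with $\rho_0$ sufficiently large, there is a spherically symmetric solution with the following properties.*

1. *It has a regular, asymptotically flat initial surface $S\simeq\mathbb R^3$, all of whose spheres are untrapped. The surface $S$ meets the star at $\tau=0$.*
2. *It contains the star for $0\le\tau<\tau_0$, is vacuum elsewhere, and satisfies (10).*
3. *From a finite advanced time on, it coincides with the target. This region includes the horizon in case (a), and reaches the timelike singularity $r=0$ in case (b).*

*In case (a) the solution is globally hyperbolic. In case (b) it is a development of $S$, extended smoothly across an outgoing Cauchy horizon.*

We build the inner and outer parts of $S$ separately and join them with the following lemma.

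**Lemma 1.** *Two pieces of untrapped vacuum Cauchy data can be joined by untrapped vacuum data, provided $r$ at the end of the inner piece is smaller than $r$ at the start of the outer piece.*

*Proof.* On a spacelike curve, let a prime denote the derivative in $\gamma$-arclength and a dot the future normal derivative. Let $\kappa$ be the geodesic curvature, and put $f_\pm=f'\pm\dot f$. The constraints contained in (3) are

$$\Phi_\pm'=\pm\kappa\Phi_\pm+\tfrac12\mathcal U+3r_\pm s_\pm. \tag{11}$$

The data are untrapped when $r_\pm>0$. Define

$$\Delta=\Phi_+r_--\Phi_-r_+=2(\dot\Phi r'-\Phi'\dot r).$$

First prolong each piece slightly, by extending $r,\dot r,s,\dot s,\kappa$ and solving (11) for $\Phi,\dot\Phi$. Add to $\dot s$ a narrow bump of integral $J$. As its width tends to zero, $\Phi_\pm$ jump by $\pm3Jr_\pm$, so $\Delta$ jumps by $6Jr_+r_-$. We can therefore arrange $\Delta>0$ at both ends.

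Next interpolate $r,\dot r,\Phi,s,\Delta$ smoothly between the ends, keeping $r'>|\dot r|$ and $\Delta>0$. This determines $\dot\Phi$. Equations (11) are now a linear algebraic system for $(\kappa,\dot s)$ with determinant $-3\Delta\ne0$. Its solution is smooth and, being unique, agrees with the given data near both ends. ∎

*Proof of Theorem 2.*

**Step 1: the point where the target is attached.** We find a solution of (4) and (5) that equals the target for $v\ge0$ and contains a point $p$ at which

$$r\ge0,\qquad r_u<0,\qquad r_v=0,\qquad Y<0,\qquad\text{and } r_{vv}>0\text{ if }r=0. \tag{12}$$

In case (a), use the target itself and take $p$ on the future horizon, at $v=0$. In Kruskal coordinates one sees that $r_u<0$, $r_v=0$ and $r_{uv}<0$ there. Then $Y<0$ by (6).

In case (b), the target has $r=c(v-u)+\dots$ near the origin, with $c>0$. Rescale

$$(u,v)=\lambda(U,V),\qquad r=\lambda\hat r,\qquad s=\hat s/\lambda .$$

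The constraints keep their form. The potential depends only on $\Phi$, $\hat r\hat s$ and $\lambda^2\hat r^2$, so the right-hand sides of (4) become smooth expressions of order $\lambda^2$.

Choose a smooth $G(V)$ with $G=cV$ for $V\ge-1$, $G'>0$ for $V>-2$, $G'(-2)=0$ and $G''(-2)>0$. Choose a smooth $f(V)$ supported in $(-1,0)$. On $V=0$ take the data of the target. On $U=0$, $-3\le V\le0$, keep the target's $\sigma$, add $G-cV$ to its $\hat r$, add $f$ to its $\hat s$, and solve (5) for $\Phi$.

By (A), for small $\lambda$ the solution exists on any fixed rectangle $|U|\le K$, $-3\le V\le0$, and joins the target smoothly at $V=0$. As $\lambda\to0$, it converges with all derivatives to a solution with constant $\sigma$ and

$$\hat r=G(V)-cU,\qquad \hat s=f(V),\qquad \Phi=\Phi_0-6c\int_V^0f .$$

Here $\Phi_0$ is the target's value at its singularity. Take $\int f$ so large that $\Phi<0$ for $V\le-1$, take $K>1+\max|G|/c$, and fix a small $\lambda$.

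The set $r=0$ is now a graph $u=\bar u(v)$ with a nondegenerate minimum $p$ near $V=-2$. At $p$ we have $Y=m_2^2\Phi<0$, so (12) holds. The singular curve is spacelike just before $p$ and timelike for all $v>v_p$, where $r_v>0$.

**Step 2: the outer part of $S$.** By (6) and (12), $r_{uv}<0$ at all points near $p$ with $r>0$. Fix a small $h>0$. The ray $u=u_p-h$ is untrapped for all $v\ge v_p$. In case (a) this is clear. In case (b) it follows near $v_p$ from $r_{uv}<0$ and $r_v(u_p,v)\ge0$, and for larger $v$ from Step 1.

Take $v_1$ slightly below $v_p$. On $u=u_p$ we have $r>0$ on $[v_1,v_p)$ and $r_v(v_1)=O(v_p-v_1)$. On this ray, add to $r$ a function supported near $v_1$ that makes $r_v(v_1)>0$. Its derivative can be kept $O(v_p-v_1)$, and its size so small that $r$ stays positive. Keep $\sigma$ and $s$, solve (5) for $\Phi$, and solve (4) with unchanged data on $v=v_p$.

If $v_1$ is close enough to $v_p$, the change is small in $C^1$. Then $r_u<0$ and $Y<0$ persist near $p$, and the ray $u=u_p-h$ is untrapped for all $v\ge v_1$. The segment $v=v_1$, $u_p-h\le u\le u_p$ is also untrapped, because $r_{uv}<0$ makes $r_v$ grow towards the past.

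These two null pieces form a broken line around the past of $p$. Being untrapped is an open condition, so a nearby smooth spacelike curve is untrapped too. We let it start at $u$ slightly above $u_p$ and end on a static slice of the target. Call it $S_{\rm out}$, and choose $r_1>0$ such that $r>2r_1$ on it.

**Step 3: the inner part of $S$.** We return to the null coordinates of the star. By (H), $\delta\to0$ as $\rho_0\to\infty$. The fields $(\sigma,\Phi/\delta^2,r/\delta,s/\delta)$ solve (4) with masses $\delta m_0$ and $\delta m_2$. At $\delta=0$ we have $a=\cos\eta$ and $b=b_0$, and the solution determined by $\Sigma$ has

$$e^{-\sigma}=\sin\psi,\qquad r/\delta=\cos\eta\,\sin\psi .$$

The other two fields obey linear equations. This solution is smooth on the triangle based on $-\frac1{10}\le\eta\le\frac\pi2+\frac1{10}$, where $\psi<\pi$. Here the data on $\Sigma$ are continued analytically.

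By (A), the solution exists on this triangle for small $\delta$, uniformly in $b_0\in[1,2]$. In $C^1$ it obeys $r,s=O(\delta)$ and $\Phi=O(\delta^2)$. Also $r>0$ for $v\le\eta_0$ except at $P$, by the limit away from $P$ and by $r_u,r_v<0$ near $P$.

Put $v_2=\frac\pi2+\frac1{20}$, which exceeds $\eta_0$. On $u=0$, $0\le v\le v_2$, the ratio $r/\delta$ is bounded below, $e^{2\sigma}\ge\frac34$, and

$$r_v=\tfrac\delta2\cos(\psi_*+v)+o(\delta),\qquad r_u=-\tfrac\delta2\cos\psi_*+o(\delta).$$

Part of this ray is trapped. We remove the trapping towards the past with a short pulse.

Let $\omega=m_0^2r_1^3/20$ and $L=2/\omega$, and consider the rectangle $-L\delta\le u\le0$, $0\le v\le v_2$. Keep the data on $u=0$. On $v=0$, keep $\sigma$ and $s$ and add $r_1\chi(u)$ to $r$. Here $\chi$ is smooth and nonincreasing, with $\chi=0$ near $u=0$ and $\chi=1$ for $u\le-\delta^2$. Solve (5) for $\Phi$. Since $\int|r_u|\,du=O(1)$ and $s_u=O(\delta)$, we still have $\Phi=O(\delta^2)$ on $v=0$.

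By (B), the solution exists on the rectangle. It joins the previous one smoothly, since the two agree near $u=0$. In the layer $-\delta^2\le u\le0$, we have $r>0$ and $r_v$ changes only by $O(\delta^2)$. For $u\le-\delta^2$,

$$r=r_1+O(\delta),\qquad s,\Phi=O(\delta),\qquad Y=-m_0^2r_1^2+O(\delta),$$

so $r_{uv}\le-\omega$ by (6). Consequently

$$r_v(-L\delta,v)\ge-\delta+\omega L\delta-O(\delta^2)>0 .$$

Likewise $r_v>0$ along $v=0$. On $v=0$ we have $r_u<0$ by construction, and $r_{uv}<0$ carries this sign along $u=-L\delta$. The two past sides of the rectangle are thus untrapped.

Continue the slice $\eta=0$ of the star by a smooth spacelike curve close to these two sides. This gives an untrapped curve $S_{\rm in}$ that ends at $v=v_2$ with $r<2r_1$.

**Step 4: assembly.** Join $S_{\rm in}$ to $S_{\rm out}$ by Lemma 1, and call the result $S$. Step 3 provides the solution between $S$ and the ingoing ray ending at $P$. It satisfies (10) by Proposition 1. Beyond that ray, take the maximal vacuum development with $r>0$. By uniqueness, it agrees with the solution of Steps 1 and 2 in the domain of dependence of $S_{\rm out}$.

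In case (a), this domain contains the target's exterior and horizon for $v\ge0$, which finishes the proof.

In case (b), it contains the region $u<u_p$. The development contains no point with both $u\ge u_p$ and $v\ge v_p$, since the singular point $p$ would lie in its past. We may therefore attach the region $v>v_p$, $u_p\le u<\bar u(v)$ from Step 1. The resulting solution is smooth across $u=u_p$ and equals the target down to $r=0$ for all $v\ge0$. ∎

### 5.3 No-go theorem

Some restriction on the star is necessary in Theorem 2. Let $r_*=\delta\sin\psi_*$ be its initial radius, and set

$$m=\max(m_0,m_2),\qquad \epsilon=\rho_0/3m^2,\qquad \Lambda=\ln(1/\epsilon).$$

**Theorem 3.** *There are $\epsilon_0,C_0>0$, depending only on $m_0/m_2$, with the following property. Suppose (H) holds, $\epsilon\le\epsilon_0$ and $mr_*\ge\Lambda^4$. Then no spherically symmetric, globally hyperbolic solution with Cauchy surface $\mathbb R^3$, vacuum outside the star, contains the star for $0\le m\tau\le2\Lambda+C_0$.*

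At fixed compactness $\sin^2\psi_*$ we have $mr_*\propto\epsilon^{-1/2}$, so all sufficiently large stars are covered.

*Proof.* Set $m=1$ and $T=\Lambda+C_0/2$, and suppose such a solution exists.

**Step 1: the data.** Take two events on $\Sigma$. Follow the ingoing ray through the later one backwards. It must leave their compact causal diamond, and it can do so only across the outgoing ray from the earlier one. Using $t=\tau$ on $\Sigma$, the exterior therefore contains the triangle $0\le x\le T$, $x\le t\le2T-x$, with $\Psi$ smooth and $r>0$.

Divide $r,s$ by $r_*$, divide $\Phi$ by $r_*^2$, and multiply $e^{2\sigma}$ by $r_*^2$. This replaces $2\Phi$ in $\mathcal U$ by $2\zeta\Phi$, where

$$\zeta=r_*^{-2}=\nu^2+k,\qquad \nu=\cos\psi_*/r_*\le\Lambda^{-4}.$$

Write (4) as $D\Psi=N_\zeta(\Psi)$. The data on $\Sigma$ are

$$\Psi=(-\ln a,\,Fa^2,\,a,\,Fa),\qquad \Psi_x=\nu(-1/a,\,2Fa,\,1,\,F).$$

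By (H) and the constraint, $k=\epsilon+O(\epsilon^2)$ and $R_0=O(\epsilon)$. In proper time, the first two equations of (7) are

$$\frac{a_{tt}}a+\frac{a_t^2+k}{a^2}=\frac{m_0^2}2(F-1),\qquad F_{tt}+3\frac{a_t}aF_t+m_0^2(F-1)=\frac{\epsilon}{a^3}.$$

Integrating them over $0\le t\le2T$ gives, with a constant $B_0=O(\epsilon)$,

$$a=1+O(\epsilon T^2),\qquad F-1=\epsilon/m_0^2+B_0\cos m_0t+O(\epsilon^2T^3). \tag{13}$$

**Step 2: the limiting profile.** The point $\Psi_\flat=(0,1,1,1)$ is a zero of $N_0$. The linearization $\mathcal L$ there is diagonal in the linearized variables $q$, $w$, $\Phi$, $\sigma-\frac32w$, with eigenvalues $m_0^2,m_2^2,0,0$.

Let $\mathbf e$ be the eigenvector of eigenvalue 1 whose $q$-component is $\frac12$ if $m_0=1$ and whose $w$-component is $1$ if $m_2=1$. Its other components in these variables vanish. The unstable manifold theorem gives a solution of $\Psi_*''=N_0(\Psi_*)$ on a maximal interval $(-\infty,x_+)$, with

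$$\Psi_*=\Psi_\flat+e^x\mathbf e+O(e^{2x})\quad\text{as }x\to-\infty .$$

The constraint $\Phi''-2\sigma'\Phi'-6r's'$ is constant along this orbit, hence zero. For $\zeta=0$ we also have $r\mathcal U_r+s\mathcal U_s+2\Phi\mathcal U_\Phi=4\mathcal U$. These two identities give $(3w'-2\sigma'\Phi)'=0$. Thus

$$w'=\tfrac23\Phi\sigma',\qquad \sigma''=\tfrac32m_2^2e^{2\sigma}w,\qquad \big(r^2(q/r)'\big)'=m_0^2e^{2\sigma}r^3q. \tag{14}$$

If $m_2=1$, then $w$ and $\sigma'$ start out positive. If $m_2<1$ they vanish identically, since they solve a linear system with limiting exponents $\pm m_2$ and are $O(e^x)$. In the same way, $q$ starts out positive if $m_0=1$ and vanishes otherwise.

While $r>0$, (14) and $\Phi=w+r^2+rq$ preserve the inequalities $q,(q/r)',w,w',\sigma'\ge0$. So $Y>0$, and $r$ is concave and strictly decreasing. There are two possibilities.

*(i) The function $r$ changes sign.* In this case choose $x_1<x_+$ with $r(x_1)<0$.

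*(ii) The function $r$ stays positive.* Concavity then forces $x_+<\infty$. We claim that $w\to\infty$. Otherwise $w'\ge\frac23w\sigma'$ bounds $\sigma$ (which vanishes if $w\equiv0$), and $q''\le m_0^2e^{2\sigma}r^2q$ bounds $q$. The orbit would then continue past $x_+$.

Near $x_+$ it follows that $\Phi\to\infty$, $\Phi'>0$, $\sigma'>0$ and $Y\ge2m_0^2r^2$. By (6), $q$ is concave there, so $q$ and $q'$ are bounded above. Moreover $|r'|$ is bounded below. Hence $\varphi=q/r$ satisfies

$$0\le\varphi\le\tfrac12K/r,\qquad 0\le\varphi'\le\tfrac12(K/r)'$$

for some $K>0$. Choose $\Phi_1>0$ so large that $\Phi\ge\Phi_1$, $0<r\le2$ and $|q|\le K$ together imply

$$w>0,\qquad Y\ge2m_0^2r^2,\qquad \mathcal U\ge\tfrac14m_2^2\Phi^2. \tag{15}$$

Then choose $x_1$ near $x_+$ with $\Phi(x_1)>\Phi_1$.

**Step 3: approximation.** We claim that $\Psi(t,x)-\Psi_*(x-\Lambda)\to0$ in $C^1$ as $\epsilon\to0$, uniformly on the part $x\le\Lambda+x_1$ of the triangle.

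Let $\|\cdot\|$ denote the supremum over $t$. The Riemann function of $D-M^2$ for evolution in $x$ is positive. A solution of $(D-M^2)f=g$ therefore obeys

$$\|f(x)\|\le\cosh(Mx)\|f(0)\|+\frac{\sinh Mx}{M}\|f_x(0)\|+\int_0^x\frac{\sinh M(x-x')}{M}\|g(x')\|\,dx'. \tag{16}$$

Put $\varrho=1+\nu x$, $\Psi_0=(-\ln\varrho,\varrho^2,\varrho,\varrho)$ and $W=\Psi-\Psi_0$. Since $N_\zeta(\Psi_0)-D\Psi_0=k(\varrho^{-2},2,0,0)$, for bounded $W$ we have

$$DW=\mathcal LW+\epsilon(1,2,0,0)+Q(W)+O(\Lambda^{-3})(|W|+\epsilon),$$

where $Q(W)=N_0(\Psi_\flat+W)-\mathcal LW$.

Let $W_1$ have the same data as $W$ and solve this equation without its last two terms. At $x=0$, its $q$-component is $(F-1)a$ and its $w$-component is $(Fa-1)(a-1)$. The other components are $O(\epsilon T^2)$, and the $x$-derivatives are $O(\nu\epsilon T^2)$. By (13) and (16), up to errors $o(1)\epsilon e^x$, its massive components are

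$$\frac{\epsilon}{m_0^2}\cosh m_0x+B_0\cos m_0t\qquad\text{and}\qquad\frac{2\epsilon}{m_2^2}(\cosh m_2x-1).$$

Its massless components are $O(\epsilon T^2)$. Thus, for some fixed $m'\in(0,1)$,

$$\|W_1-\epsilon e^x\mathbf e\|\le o(1)\,\epsilon e^x+C\epsilon T^2e^{m'x}. \tag{17}$$

Set $W_*=\Psi_*(x-\Lambda)-\Psi_\flat$ and $E=W-W_*-(W_1-\epsilon e^x\mathbf e)$. The data of $E$ are $O(\epsilon^2)$, and

$$DE=\mathcal LE+Q(W)-Q(W_*)+O(\Lambda^{-3})(|W|+\epsilon).$$

As long as $\mathcal E(x)=\|E\|/(\epsilon e^x)\le1$, we have $|W|+|W_*|\le Cj$ with $j=\epsilon(e^x+T^2e^{m'x})$. The integral of $j$ up to $\Lambda+x_1$ is bounded independently of $\epsilon$. Using $|Q(W)-Q(W_*)|\le Cj|W-W_*|$ together with (16) and (17), we get

$$\mathcal E(x)\le o(1)+CT^4\epsilon^{1-m'}+CT^2\Lambda^{-3}+C\int_0^xj\,\mathcal E\,dx'.$$

Gronwall's inequality gives $\mathcal E=o(1)$, which closes the bootstrap.

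Since $\Psi_0-\Psi_\flat=O(\nu T)$, both $\|\Psi-\Psi_*\|$ and its integral over $x$ tend to zero. Integrating (4) along null rays then gives convergence of the first derivatives. This proves the claim.

**Step 4: breakdown.** In case (i), the claim produces a point with $r<0$, a contradiction.

In case (ii), let $\partial_\pm=\partial_x\pm\partial_t$, so that $D=\partial_+\partial_-$. For small $\epsilon$, on the line $x=\Lambda+x_1$ we have

$$r<2,\quad \Phi>\Phi_1,\quad \sigma>-1,\quad \partial_\pm r<0,\quad \partial_\pm\Phi>0,\quad \partial_\pm\sigma>0 .$$

Moreover, each of the two functions $f=K/r\pm\varphi$ satisfies $f>0$, $\partial_+f>0$ and $\partial_-f>0$ there.

All these inequalities persist for larger $x$. While they hold, (15) gives $Dr<0$, $D\Phi>0$ and $D\sigma>0$, and (6) gives

$$Df\ge\frac{|\partial_+r|\,\partial_-f+|\partial_-r|\,\partial_+f}{r}+m_0^2e^{2\sigma}r^2f>0 .$$

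Integration along null rays shows that none of them can be the first to fail.

Hence $D\Phi\ge c_1\Phi^2$ with $c_1=m_2^2/4e^2$. By d'Alembert's formula, $\min_t\Phi$ dominates the solution of $y''=c_1y^2$ with initial values $y=\Phi_1$, $y'=0$. That solution blows up within a distance $d$ independent of $\epsilon$.

Choosing $C_0/2>|x_1|+d$, with $d=0$ in case (i), gives the contradiction. ∎

### 5.4 Discussion

Ref. [1] left two options open: either no exterior exists, or one exists and tends to a black hole. Theorem 3 establishes the first option for large dilute stars. By (13), homogeneity must fail before the star has contracted appreciably. The junction conditions force the Weyl curvature and its normal derivative to vanish at the surface, and this excites the growing Yukawa mode. For $m_2>m_0$ the limiting profile has $R=0$. The obstruction then comes entirely from the Weyl-squared term, although that term drops out of the interior equations.

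For dense stars exteriors exist, but they need not tend to a black hole. In case (b) of Theorem 2, trapped spheres form and part of the spacetime stays hidden, as Corollary 1 requires. The singularity then changes from spacelike to timelike at $p$, and the late spacetime has no horizon. This is consistent with the no-go theorems of [1], because a time-dependent region separates the star from the static one.

The results have the following limits.

- In Theorem 2 the star is much smaller than $1/m_0$ and $1/m_2$, and the final mass is supplied by vacuum fields. The star is causally hidden from infinity from the start, although no sphere on $S$ is trapped. We claim neither genericity nor stability.
- Asymptotically flat $(2,2)$ solutions are known from numerical work [3–5]. We do not prove that they exist; Theorem 2 applies to each one that does. Its proof alters the target only near $r=0$, so it also covers the thin-shell 2-2 holes of [5], with the shell present on $S$.
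- As for any naked singularity, the region beyond the Cauchy horizon is not fixed by the data on $S$.
- The density thresholds are not explicit, and stars outside the two regimes are not decided.

## 6 Conclusions

For all positive $\alpha$ and $\beta$ we have shown the following.

- A homogeneous dust ball obeying (H) reaches a singularity and forms trapped surfaces at every density.
- The junction conditions always have a unique solution near the surface.
- A sufficiently dense ball can collapse from untrapped, asymptotically flat data to exactly any prescribed static black hole, or to exactly any prescribed $(2,2)$ solution.
- A sufficiently large ball of fixed compactness has no globally hyperbolic exterior.

Does horizon formation in the interior decide the endpoint of collapse in Quadratic Gravity? For the homogeneous model it does not. Deciding between black holes and 2-2 holes for realistic stars requires inhomogeneous interiors and a study of stability. The system (4), coupled to matter, offers a starting point for both.
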